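\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathrm{F}}
\newcommand{\PP}{\mathcal P}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qs}[thm]{Question}

\title{{\sc Boundedly Generated Orderable Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study orderable groups that are products of finitely many cyclic subgroups.

In Section 2 we enlarge Thompson's group $\F$ by a self-similar action of a free group, and we show that the result is bi-orderable.

In Section 3 we deduce that every countable bi-ordered group embeds, together with its ordering, in a boundedly generated bi-ordered group. The same holds for Conradian orderings.

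In Section 4 we show that a boundedly generated bi-ordered group with no infinite ascending chain of convex subgroups is solvable and minimax.
\end{abstract}

\section{Introduction}

A total order on a group is a {\em left-ordering} if left translations preserve it, and a {\em bi-ordering} if right translations do so as well. Between the two lie the {\em Conradian} orderings, namely the left-orderings for which $fg^2\succ g$ whenever $f,g\succ id$. A group has a Conradian ordering exactly when it is locally indicable. We refer to Rivas' thesis \cite{rivas} for this background.

A recurrent theme of the theory is that an ordered group subject to a finiteness condition must be very special. Tararin's groups with finitely many left-orderings, and Rivas' groups with finitely many Conradian orderings, are all solvable of finite rank \cite[\S 2.1]{rivas}. Here we consider the following finiteness condition. A group $G$ is {\em boundedly generated} if
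$$G=\langle g_1\rangle\langle g_2\rangle\cdots\langle g_N\rangle$$
for some $g_1,\ldots,g_N$ in $G$.

Polycyclic groups are boundedly generated. The classical non-solvable examples are arithmetic, starting with $\mathrm{SL}(n,\Z)$ for $n\geq3$ \cite{CK}. Further examples were built by Muranov using diagram methods \cite{muranov}. Bounded generation has mostly appeared in the theory of orderings as an obstruction: Lifschitz and Morris use it to prove that certain lattices cannot act on the line \cite{LM}. It is also very restrictive for groups with many solvable quotients \cite{PS}. Every nontrivial finitely generated subgroup of a bi-orderable group maps onto $\Z$, so one might expect boundedly generated bi-orderable groups to be solvable. We show that, on the contrary, they contain all countable bi-orderable groups.

\subsection{Description of the main results}

B.~H.~Neumann proved that every countable bi-ordered group embeds in a two-generated one \cite{neumann}. Our main result, proved in \S\ref{sec A}, gives an embedding in a boundedly generated group.

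\medskip

\noindent{\bf Theorem A.} {\em There is an integer $N$ such that every countable bi-ordered group has an order-preserving embedding in a three-generated bi-ordered group which is a product of $N$ cyclic subgroups.}

\medskip

In \S\ref{sec B}, the same construction gives

\medskip

\noindent{\bf Theorem B.} {\em Every countable group with a Conradian ordering has an order-preserving embedding in a boundedly generated group with a Conradian ordering. In particular, every countable locally indicable group embeds in a boundedly generated locally indicable group.}

\medskip

We know of no earlier example of a boundedly generated locally indicable group that is not solvable. The next result, proved in \S\ref{sec C}, explains why bi-ordered examples do not arise from descending series such as the lower central one. Recall that a solvable group is {\em minimax} if it has a finite subnormal series with cyclic or quasicyclic factors.

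\medskip

\noindent{\bf Theorem C.} {\em Let $G$ be a boundedly generated bi-ordered group. If $G$ has no infinite ascending chain of convex subgroups, then it is nilpotent-by-Abelian and minimax.}

\medskip

The idea behind Theorem A is as follows. One can store a countable list of transformations in a single one, and recover each of them by a word with boundedly many syllables. This device is well known; see \cite{galvin,CF,LRM}. For bounded generation, however, the list must account for the whole group, including the words in the storing element itself. This leads to a self-similar element, with singularities along a Cantor set.

Such an element is an obstacle to the usual bi-ordering of Thompson's group $\F$, which reads the sign of an element at the first place where it acts (see \cite{chehata,dlab} and \cite[Chapter 5]{rivas}). After cancellations, the element may oscillate to the right of that place. We prevent this by indexing the self-similar elements by a free group, and by attaching at the left end of every copy a label that records its index. The label cancels only if the whole copy does. The labels do not obstruct bounded generation, because they can be stored in the list too. The way we combine $\F$ with a self-similar action is modelled on the groups of R\"over and Nekrashevych \cite{rover,nek}.

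These results do not reach the larger problems of the theory. Our groups contain free subgroups, so they say nothing about orderable groups with the maximal condition on subgroups, nor about the existence of bi-orderable groups of intermediate growth \cite{grig}.

\subsection{Some basic constructions}\label{basic}

We write $[a,b]=aba^{-1}b^{-1}$ and $\D=\Z[1/2]$. We realize $\F$ as the group of increasing piecewise affine homeomorphisms of $\R$ that have finitely many break points, all in $\D$, have slopes in $2^{\Z}$, and are integer translations near $-\infty$ and near $+\infty$. Let $\F_c$ be the subgroup of compactly supported elements. We use the following standard facts; see \cite{CFP}.

\smallskip

\noindent -- $\F$ is two-generated, $\F_c$ is perfect, and $\F/\F_c\simeq\Z^2$.

\smallskip

\noindent -- Consider a strictly increasing map defined on finitely many disjoint compact intervals with dyadic endpoints (points are allowed). If it consists of finitely many pieces $t\mapsto 2^jt+d$, with $d$ and the break points in $\D$, then it extends to an element of $\F_c$.

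\medskip

Given a countable group $\Delta$, let $W=W(\Delta)$ be the group of all bijections of $\Omega=\D\times\Delta$ of the form
$$g(d,\delta)=\big(\bar g(d),\,\lambda_g(d)\,\delta\big),$$
where $\bar g$ is an increasing homeomorphism of $\R$ with $\bar g(\D)=\D$, and $\lambda_g:\D\to\Delta$ is any function. We say that $g$ has a {\em label} at $d$ if $\lambda_g(d)\neq id$. Increasing homeomorphisms preserving $\D$, in particular the elements of $\F$, are viewed as elements of $W$ without labels.

We say that $g$ is {\em trivial on} $V\subset\R$ if $\bar g$ fixes $V$ pointwise and $g$ has no label in $V$. It is {\em supported in} $V$ if it is trivial on $\R\setminus V$. Elements supported in disjoint sets commute. Two elements $g,h$ {\em agree on} $V$ if $h^{-1}g$ is trivial on $V$.

Let $E$ be the group of those $f\in W$ that have finitely many labels and satisfy $\bar f\in\F$. Let $L$ be the normal subgroup of its compactly supported elements. Both groups are countable.

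\medskip

Suppose now that $\Delta$ is bi-ordered. Order $\Omega$ lexicographically, comparing the $\D$-coordinates first. Then $W$ preserves this order. Call $g\in W$ {\em positive} if there is $\omega\in\Omega$, called a {\em witness}, such that
$$g(\omega)>\omega\qquad\text{and}\qquad g(\omega')\geq\omega'\ \text{ for all }\omega'\leq\omega.$$
Call $g$ {\em negative} if $g^{-1}$ is positive. Equivalently, there is $\omega$ with $g(\omega)<\omega$ and $g(\omega')\leq\omega'$ for all $\omega'\leq\omega$.

\begin{lem}\label{cone}
{\em The positive elements form a conjugation invariant semigroup that does not contain $id$. Every nontrivial element of $E$ is positive or negative.}
\end{lem}

\noindent{\em Proof:} If $g$ and $h$ are positive, the smaller of their witnesses is a witness for $gh$. If $\omega$ is a witness for $g$, then $f(\omega)$ is a witness for $fgf^{-1}$.

Let $id\neq f\in E$. If $\bar f$ is a nontrivial translation near $-\infty$, the claim is clear. Otherwise, let $p$ be the least point that is a break point of $\bar f$ or carries a label of $f$. Then $f$ is trivial on $(-\infty,p)$ and $\bar f(p)=p$. If $f$ has a label at $p$, it moves all the points of $\{p\}\times\Delta$ in the same direction, since the ordering of $\Delta$ is right invariant. If not, $f$ fixes these points, and $\bar f$ moves all the points of some interval $(p,p+\varepsilon)$ in the same direction. $\hfill\square$

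\medskip

The following wreath product trick is classical; compare \cite{neumann}.

\begin{lem}\label{gamma1}
{\em Every countable bi-ordered group $\Gamma$ has an order-preserving embedding in the commutator subgroup of a countable bi-ordered group $\Gamma_1$. The same holds for Conradian orderings.}
\end{lem}

\noindent{\em Proof:} Let $B$ be the group of functions $\Z\to\Gamma$ that are trivial near $-\infty$ and constant near $+\infty$. Declare a function positive if its first nontrivial value is positive. This ordering is shift invariant, and it is bi-invariant when that of $\Gamma$ is. It is Conradian when that of $\Gamma$ is: for positive $f,g$, evaluate $g^{-1}fg^2$ at the first integer where $f$ or $g$ is nontrivial.

Let $\Gamma_1=B\rtimes\Z$, ordered so that $B$ is convex. This ordering is of the same kind; see \cite[\S 1.2]{rivas}. Identify $\gamma\in\Gamma$ with the function equal to $\gamma$ at $0$ and trivial elsewhere. This is the commutator of the function equal to $\gamma$ on $n\geq0$, and trivial on $n<0$, with the shift. $\hfill\square$

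\section{A self-similar extension of Thompson's group}

Fix a countable group $\Gamma$ with a bi-ordering or a Conradian ordering, and let $\Gamma_1$ be as in Lemma \ref{gamma1}. Let $K$ be the free group on the letters $x_n,y_n$, $n\geq0$, endowed with any bi-ordering. From now on
$$\Delta=\Gamma_1\times K,$$
with the lexicographic ordering, and $W,E,L$ are the corresponding groups.

\subsection{The construction}

A {\em standard interval} is one of the form $Q=[j2^{-n},(j+1)2^{-n}]$, with $j\in\Z$ and $n\geq0$. Let $I=[0,1]$, and let $\varphi_Q\in W$ be the increasing affine map of $\R$ that sends $I$ onto $Q$. A finite binary word $w$ determines a standard subinterval $Qw$ of $Q$, where $0$ selects the left half and $1$ the right half.

Consider the two {\em code words} $11000$ and $11010$, and let
$$Q_0=Q11000,\qquad Q_1=Q11010.$$
Iterating, we get an interval $Q_v$ for each finite word $v$ in $\{0,1\}$. We call these intervals, $Q$ included, the {\em descendants} of $Q$. Those with $|v|=n$ form the $n$-th {\em generation}, and they are pairwise disjoint. We will use the intervals
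$$I_0=\left[\tfrac{24}{32},\tfrac{25}{32}\right],\qquad I_1=\left[\tfrac{26}{32},\tfrac{27}{32}\right],\qquad J=\left[\tfrac14,\tfrac12\right],\qquad U=\left[-\tfrac12,\tfrac32\right].$$

Let $L_J$ be the group of elements of $L$ supported in $J$. Choose enumerations $(\ell_n)_{n\geq0}$ of $L_J$ and $(\kappa_n)_{n\geq0}$ of $K$. Define a homomorphism
$$(\pi,\sigma_0,\sigma_1):K\longrightarrow L_J\times K\times K$$
by sending $x_n$ to $(\ell_n,\kappa_n,x_{n+1})$, and the letters $y_n$ to an enumeration of $L_J\times K\times K$. For $v=i_1\ldots i_n$, put $\sigma_v=\sigma_{i_n}\circ\cdots\circ\sigma_{i_1}$. Then
\begin{equation}\label{list}
\pi(\sigma_{1^n}(x_0))=\ell_n,\qquad \sigma_{1^n0}(x_0)=\kappa_n.
\end{equation}
Since $(\sigma_0,\sigma_1)$ is onto $K\times K$, induction on $n$ shows that
\begin{equation}\label{onto}
k\mapsto(\sigma_v(k))_{|v|=n}\quad\text{maps $K$ onto $K^{2^n}$.}
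\end{equation}

For $k\in K$, let $e(k)\in L$ be the element that multiplies $\{1/8\}\times\Delta$ by $k$ on the left and fixes all other points. The map $k\mapsto e(k)\pi(k)$ is a homomorphism whose values are supported in $[1/8,1/2]$. The intervals $\varphi_{I_v}([1/8,1/2])$ are pairwise disjoint. Therefore the infinite product
$$\rho(k)=\prod_{v}\ \varphi_{I_v}\,e(\sigma_v(k))\,\pi(\sigma_v(k))\,\varphi_{I_v}^{-1}$$
defines an element of $W$ supported in $I$, and $\rho:K\to W$ is a homomorphism. For a standard interval $Q$, we write
$$k[Q]=\varphi_Q\,\rho(k)\,\varphi_Q^{-1}.$$
Separating the finitely many factors with $|v|<n$, we get the {\em subdivision rule}
\begin{equation}\label{sub}
k[Q]=f\cdot\prod_{|v|=n}\sigma_v(k)[Q_v],
\end{equation}
where $f\in L$ is supported in $Q$ and is trivial on every $Q_v$ with $|v|=n$.

\medskip

The group of Theorems A and B is
$$G=\langle\F,x\rangle,\qquad\text{where } x=\rho(x_0).$$

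\subsection{Some lemmata}

\begin{lem}\label{zoom}
{\em If $w\in\F$ agrees with $\varphi_{I_v}$ on $U$, then $w^{-1}\rho(k)w$ agrees with $\rho(\sigma_v(k))$ on $U$.}
\end{lem}

\noindent{\em Proof:} For $i=0,1$, the interval $\varphi_{I_i}(U)$ lies in $U$ and is disjoint from $[1/8,1/2]$ and from $I_{1-i}$. Hence $\rho(k)$ agrees with $\sigma_i(k)[I_i]$ on $\varphi_{I_i}(U)$. By induction, $\rho(k)$ agrees with $\sigma_v(k)[I_v]$ on $\varphi_{I_v}(U)$. The latter element preserves this interval, so the claim follows by conjugation. $\hfill\square$

\medskip

Let $C_Q=\bigcap_n\bigcup_{|v|=n}Q_v$. The code words were chosen so that these Cantor sets meet only for the obvious reason.

\begin{lem}\label{code}
{\em The set $C_Q$ contains no dyadic number. If $C_Q\cap C_{Q'}\neq\emptyset$, then one of $Q,Q'$ is a descendant of the other.}
\end{lem}

\noindent{\em Proof:} If $p\in C_Q$, then $\varphi_Q^{-1}(p)$ has a binary expansion $\alpha$ that is an infinite concatenation of code words. This is not eventually constant, so $p\notin\D$.

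Suppose that $p$ also belongs to $C_{Q'}$. Then $p$ is interior to both standard intervals, so we may assume that $Q'=Qw$, where $w$ is a prefix of $\alpha$. What follows $w$ in $\alpha$ is again a concatenation of code words, so it begins with $11$. But $11$ occurs in $\alpha$ only at the beginning of a code word. Thus $w$ is a concatenation of code words. $\hfill\square$

\medskip

Let $\PP$ be the set of finite products $k_1[Q^1]\cdots k_r[Q^r]$, where $r\geq0$, $k_i\in K$, and the standard intervals $Q^i$ are pairwise disjoint. This set is closed under inversion. Applying (\ref{sub}) to the factors of $b\in\PP$ gives
$$b=fb'=b'f,\qquad f\in L,\quad b'\in\PP,$$
with $f$ trivial on the intervals of $b'$. We call this {\em subdividing} $b$. By Lemma \ref{code}, the intervals of $b'$ can be made arbitrarily short and disjoint from any given finite subset of $\D$.

\begin{prop}\label{normal form}
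{\em The set $\widehat G=E\,\PP$ is a group containing $G$. Its compactly supported elements form the normal subgroup $H=L\,\PP$.}
\end{prop}

\noindent{\em Proof:} Since $E$ and $\PP$ are closed under inversion, the first assertion follows from the two claims below. The second is then clear.

\medskip

\noindent\underbar{Claim 1.} $\PP E\subseteq E\,\PP$.

\smallskip

Let $b\in\PP$ and $g\in E$. Subdivide $b=fb'$ so that, for every interval $Q$ of $b'$, the element $g^{-1}$ has no label or break point in $Q$, and $Q'=\bar g^{-1}(Q)$ is standard. The last condition holds for all short enough $Q$, because a map $t\mapsto2^jt+d$ with $d\in\D$ sends short standard intervals to standard intervals. Then $g^{-1}$ agrees with $\varphi_{Q'}\varphi_Q^{-1}$ on $Q$, so $g^{-1}k[Q]g=k[Q']$. Hence $bg=(fg)(g^{-1}b'g)\in E\,\PP$.

\medskip

\noindent\underbar{Claim 2.} $\PP\,\PP\subseteq E\,\PP$.

\smallskip

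Let $b_1,b_2\in\PP$. Call an interval of $b_1$ or $b_2$ a {\em root} if it is not a proper descendant of another such interval. By Lemma \ref{code}, distinct roots have disjoint Cantor sets, so each of our intervals descends from exactly one root. For $n$ large, the $n$-th generations of the roots together form a pairwise disjoint family. Subdivide $b_1=f_1b_1'$ and $b_2=b_2'f_2$ so that all the intervals of $b_1'$ and $b_2'$ belong to this family. Since $\rho$ is a homomorphism, $b_1'b_2'\in\PP$. Thus $b_1b_2\in E\,\PP E$, and Claim 1 applies. $\hfill\square$

\subsection{A bi-ordering on $\widehat G$}

This is the step that uses the labels $e(k)$.

\begin{prop}\label{order}
{\em Suppose that $\Gamma$ is bi-ordered. Then the positive elements of $\widehat G$ form the positive cone of a bi-ordering.}
\end{prop}

\noindent{\em Proof:} By Lemma \ref{cone}, it is enough to show that every $id\neq g\in\widehat G$ is positive or negative. Write $g=fb$, with $f\in E$ and $b\in\PP$. After subdividing $b$ and absorbing the resulting element of $L$ into $f$, we may assume that $f$ has no label in the intervals of $b$. Discard the factors $k[Q]$ of $b$ with $k=id$. If none is left, then $g\in E$ and Lemma \ref{cone} applies.

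Otherwise, let $k[Q]$ be the leftmost factor of $b$, and put
$$d=\varphi_Q(1/8),\qquad f_1=f\,\varphi_Q\,e(k)\,\varphi_Q^{-1}\in E.$$
The elements $g$ and $f_1$ coincide on the initial segment $\Omega_d=\{(d',\delta)\mid d'\leq d\}$ of $\Omega$. Moreover,
$$f_1(d,id)=(\bar f(d),k)\neq(d,id).$$
By Lemma \ref{cone}, $f_1$ is positive or negative; say it is positive. Then it has a witness in $\Omega_d$. Indeed, if some witness lies beyond $\Omega_d$, then $(d,id)$ is a witness too. A witness for $f_1$ in $\Omega_d$ is also a witness for $g$. The negative case is symmetric. $\hfill\square$

\section{Bounded generation}

Call a subset of $W$ {\em bounded} if it is contained in a product of finitely many cyclic subgroups of $G$. In particular, bounded sets lie in $G$. Finite products and inverses of bounded sets are bounded. We have to show that $G$ is bounded. No ordering is involved in this.

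\subsection{Two lemmata on commutators}

The first lemma is the displacement argument of Dennis--Vaserstein \cite{DV} and Burago--Ivanov--Polterovich \cite{BIP}.

\begin{lem}\label{two}
{\em Let $A\leq W$ be a group of compactly supported elements that contains $\F_c$. Then every element of $[A,A]$ is a product of two commutators of elements of $A$.}
\end{lem}

\noindent{\em Proof:} Let $g=c_1\cdots c_r$, where $c_i=[a_i,b_i]$ and all the $a_i,b_i\in A$ are supported in a compact interval $V$. Choose $t\in\F_c$ such that $V,t(V),\ldots,t^r(V)$ are disjoint. Put $g_i=c_{i+1}\cdots c_r$, and
$$a=\prod_{i=1}^rt^ia_it^{-i},\qquad b=\prod_{i=1}^rt^ib_it^{-i},\qquad h=\prod_{i=0}^{r-1}t^ig_it^{-i}.$$
Since $g_ig_{i-1}^{-1}=c_i^{-1}$, we have
$$[h,t]=g\prod_{i=1}^rt^ic_i^{-1}t^{-i}=g\,[a,b]^{-1}.$$
Thus $g=[h,t][a,b]$. $\hfill\square$

\medskip

The second lemma says that a commutator can be computed from elements that are correct only near its support.

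\begin{lem}\label{clean}
{\em Let $V\subset V'$ be intervals, and let $a,b\in W$ be supported in $V$. Suppose that $g$ agrees with $a$ on $V'$, and that $h$ agrees with $b$ on $V'$. If $m\in\F$ is trivial on $V$, and $g$ is supported in $m(V')$, then
$$[a,b]=[g,\,mhm^{-1}].$$}
\end{lem}

\noindent{\em Proof:} We have $g=ag'$ and $mhm^{-1}=bh'$, where $g'$ is trivial on $V'$ and $h'$ is trivial on $m(V')\supset V$. Hence $h'$ commutes with $g$ and $b$, while $g'$ commutes with $a$ and $b$. Therefore $[g,bh']=[g,b]=[a,b]$. $\hfill\square$

\subsection{Thompson's group is bounded in $G$}

\begin{prop}\label{F bounded}
{\em The subgroup $\F$ is bounded.}
\end{prop}

\noindent{\em Proof:} We first fix some elements of $\F$, none of which depends on $\Gamma$.

\smallskip

\noindent -- Let $s\in\F_c$ agree with $\varphi_{I_1}$ on $U$, and let $M\supset U$ be a compact interval in which $s$ is supported.

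\smallskip

\noindent -- Put $J'=[3/16,5/8]$, and let $m\in\F_c$ be trivial on $J$ and satisfy $m(J')\supset M$.

\smallskip

\noindent -- Let $u\in\F$ be the homothety of ratio $1/2$ and center $3/8$ on $[3/8-2,3/8+2]$, extended by translations. Every compact set is sent into $J$ by a large power of $u$.

\smallskip

\noindent -- Let $t_1,t_2\in\F$ generate $\F/\F_c$.

\smallskip

The elements $z_n=s^{-n}xs^n$, $n\geq0$, are supported in $M$. Since $s^n$ agrees with $\varphi_{I_{1^n}}$ on $U$, Lemma \ref{zoom} shows that $z_n$ agrees with $\rho(x_n)$ on $U$. The interval $J'$ contains $J$ and misses $1/8$, $I_0$ and $I_1$. By (\ref{list}),
\begin{equation}\label{zn}
z_n\ \text{ agrees with $\ell_n$ on $J'$.}
\end{equation}

Now let $a,b\in L$. For some $n,i,j$ we have $u^nau^{-n}=\ell_i$ and $u^nbu^{-n}=\ell_j$. By (\ref{zn}) and Lemma \ref{clean},
$$[a,b]=u^{-n}\,\big[s^{-i}xs^i,\ ms^{-j}xs^jm^{-1}\big]\,u^n.$$
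So the commutators of elements of $L$ form a bounded set. As $\F_c\leq L$ is perfect, Lemma \ref{two} shows that $\F_c$ is bounded. Finally, $\F=\F_c\langle t_1\rangle\langle t_2\rangle$. $\hfill\square$

\subsection{Proof of Theorem A}\label{sec A}

We may now conjugate by arbitrary elements of $\F$. The next proposition shows that this lets us reproduce any element of $H$ from two copies of $x$.

\begin{prop}\label{local}
{\em Let $a\in H$, and let $V$ be a compact interval. Then $a$ agrees on $V$ with a product of two $\F$-conjugates of $x$.}
\end{prop}

\noindent{\em Proof:} We treat the two parts of the normal form separately.

\medskip

\noindent\underbar{Claim 1.} On any given compact interval, any $f\in L$ agrees with an $\F$-conjugate of $x$.

\smallskip

Choose $n$ such that $u^n$ sends both this interval and the support of $f$ into $J$. Then $u^nfu^{-n}=\ell_i$ for some $i$. By (\ref{zn}), the element $u^{-n}z_iu^n$ is as required.

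\medskip

\noindent\underbar{Claim 2.} For every $b\in\PP$ there is $f'\in L$ such that $f'b$ agrees on $V$ with an $\F$-conjugate of $x$.

\smallskip

Write $b=k_1[Q^1]\cdots k_r[Q^r]$, with the intervals listed from left to right. Take $n$ with $2^n\geq r$, and take intervals $I_{v_1},\ldots,I_{v_r}$ of the $n$-th generation, also listed from left to right. By (\ref{onto}), there is $k\in K$ with $\sigma_{v_i}(k)=k_i$ for all $i$, and $\sigma_v(k)=id$ for the other words $v$ of length $n$. By (\ref{sub}),
$$\rho(k)\in L\cdot k_1[I_{v_1}]\cdots k_r[I_{v_r}].$$
Choose $w\in\F_c$ sending each $Q^i$ affinely onto $I_{v_i}$, and sending $V$ into $U$. This is possible because $I$ lies in the interior of $U$. Then $w^{-1}\rho(k)w=f'b$ for some $f'\in L$.

By (\ref{list}), we have $k=\sigma_v(x_0)$ for some word $v=1^j0$. Let $w'\in\F_c$ agree with $\varphi_{I_v}$ on $U$. By Lemma \ref{zoom}, $w'^{-1}xw'$ agrees with $\rho(k)$ on $U$. Hence $(w'w)^{-1}x(w'w)$ agrees with $f'b$ on $V$, as claimed.

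\medskip

Now write $a=fb=a_1a_2$, where $a_2=f'b$ is given by Claim 2 and $a_1=ff'^{-1}\in L$. Let $g_2$ be an $\F$-conjugate of $x$ that agrees with $a_2$ on $V$. By Claim 1, some $\F$-conjugate $g_1$ of $x$ agrees with $a_1$ on $\bar a_2(V)$. Then $g_1g_2$ agrees with $a$ on $V$. $\hfill\square$

\begin{prop}\label{G bounded}
{\em The group $G$ contains $[H,H]$, and it is a product of $N$ cyclic subgroups, where $N$ does not depend on $\Gamma$.}
\end{prop}

\noindent{\em Proof:} Let $a,b\in H$ be supported in $V=[-n,n]$, and put $V'=[-n-1,n+1]$. By Proposition \ref{local}, $a$ and $b$ agree on $V'$ with elements $g$ and $h$, each a product of two $\F$-conjugates of $x$. Since $g$ is compactly supported, there is $m'\in\F_c$, trivial on $V$, such that $g$ is supported in $m'(V')$. By Lemma \ref{clean}, $[a,b]=[g,m'hm'^{-1}]$ is a product of eight $\F$-conjugates of $x^{\pm1}$.

By Lemma \ref{two}, every element of $[H,H]$ is then a product of sixteen such conjugates. Proposition \ref{F bounded} shows that $[H,H]$ is bounded. In particular, it is a subgroup of $G$, and it is normal.

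Any $f\in\F$ agrees on $I$ with some $f_0\in\F_c$, so $[f,x]=[f_0,x]\in[H,H]$. Thus $x$ commutes with $\F$ modulo $[H,H]$, and
$$G=[H,H]\cdot\langle x\rangle\cdot\F$$
is bounded. Each cyclic factor we have used is generated by one of $s,m,u,t_1,t_2,x$, and the sequence of factors is the same for every $\Gamma$. $\hfill\square$

\medskip

To conclude, suppose that $\Gamma$ is bi-ordered. The group $G$ is three-generated. It is bi-ordered by Proposition \ref{order}, and it is a product of $N$ cyclic subgroups by Proposition \ref{G bounded}.

For $\gamma\in\Gamma_1$, let $\iota(\gamma)\in L$ multiply $\{0\}\times\Delta$ by $\gamma$ on the left and fix all other points. Then $\iota$ is an injective homomorphism that sends positive elements to positive elements. Since $\Gamma\leq[\Gamma_1,\Gamma_1]$, we have $\iota(\Gamma)\leq[H,H]\leq G$. This proves Theorem A. $\hfill\square$

\subsection{Proof of Theorem B}\label{sec B}

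Suppose that the ordering of $\Gamma$ is Conradian. As before, $G$ is boundedly generated and contains $\iota(\Gamma)$. It remains to order $G$.

The projection $\Delta\to K$ induces a homomorphism $W(\Delta)\to W(K)$. It sends $E$ into the corresponding subgroup of $W(K)$, and it keeps the labels $e(k)$. The proof of Proposition \ref{order} therefore applies without change to the image of $\widehat G$, which is thus bi-orderable.

Let $\Lambda$ be the kernel of this homomorphism restricted to $G$. It is a subgroup of the Cartesian power $\Gamma_1^{\D}$, and it contains $\iota(\Gamma)$. Fix a well-order on $\D$, and declare an element of $\Lambda$ positive if its first nontrivial coordinate is positive. As in Lemma \ref{gamma1}, this ordering is Conradian, and it extends that of $\Gamma$. Together with the bi-ordering of $G/\Lambda$, it defines a Conradian ordering of $G$ for which $\Lambda$ is convex; see \cite[\S 1.2]{rivas}. $\hfill\square$

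\begin{rem}
By the Malcev--Neumann construction, a bi-ordered group embeds in the multiplicative group of an ordered division ring. Theorem A thus gives boundedly generated subgroups of such multiplicative groups that contain non-Abelian free groups. This cannot happen in a finite-dimensional division algebra of characteristic zero. Indeed, Corvaja, Rapinchuk, Ren and Zannier showed that a linear group in characteristic zero that is boundedly generated by semisimple elements is virtually solvable \cite{CRRZ}.
\end{rem}

\section{A structure theorem}\label{sec C}

We now prove Theorem C. Besides standard facts on solvable groups \cite{LR}, we use the following two results.

\smallskip

\noindent -- A boundedly generated, residually finite solvable group is minimax \cite{PS}.

\smallskip

\noindent -- A pro-$p$ group that is a product of finitely many procyclic subgroups has finite rank \cite[Theorem 3.17]{DDMS}.

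\medskip

\noindent{\em Proof of Theorem C:} The conjugates of a convex subgroup $C$ are convex, hence comparable with $C$. If $C\subsetneq gCg^{-1}$, conjugation by the powers of $g$ gives an infinite ascending chain. So all convex subgroups are normal.

Let $C_0=G$. As long as $C_n$ is nontrivial, let $C_{n+1}$ be its largest proper convex subgroup, which exists by hypothesis. Put $G_n=G/C_n$ and $A_n=[G_n,G_n]$.

\medskip

\noindent\underbar{Claim 1.} Each $A_n$ is torsion-free, nilpotent and minimax. There is a prime $p$ such that no $A_n$ has a quasicyclic $p$-section.

\smallskip

By H\"older's theorem, each $C_i/C_{i+1}$ embeds in $\R$, and $G$ acts on it by multiplication by positive scalars. Hence $G'=[G,G]$ acts trivially on it, and $A_n$ is nilpotent. It is torsion-free because it is ordered.

The finitely generated metabelian group $G/G''$ is residually finite by a theorem of P.~Hall, so it is minimax. Choose $p$ such that it has no quasicyclic $p$-section. The lower central factors of $A_n$ are quotients of tensor powers of $G'/G''$, and the claim follows.

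\medskip

\noindent\underbar{Claim 2.} The Hirsch length of $A_n$ is bounded independently of $n$.

\smallskip

Let $G^*$ be the centralizer in $G$ of the finite group $G'/G''(G')^p$. It contains $G'$ and has finite index in $G$, so it is boundedly generated. Its pro-$p$ completion thus has finite rank, say $R$.

For $a\geq1$, the group $P_a=A_n/A_n^{p^a}$ is a finite $p$-group. Since $G^*$ acts trivially on its Frattini quotient, it acts on $P_a$ through a $p$-group. Therefore the image of $G^*$ in $G_n/A_n^{p^a}$ is a finitely generated nilpotent group containing $P_a$. This image is residually finite, so $P_a$ embeds in a finite nilpotent quotient of $G^*$, and hence in a finite $p$-quotient. Thus $P_a$ has rank at most $R$.

It follows that the pro-$p$ completion $\varprojlim_aP_a$ of $A_n$ has rank at most $R$. By Claim 1, the dimension of this $p$-adic analytic group is the Hirsch length of $A_n$. The dimension does not exceed the rank, which proves the claim.

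\medskip

The Hirsch length of $G_n$ is at least $n$. By Claim 2, it is at most $R$ plus the number of generators of $G$. So $C_n$ is trivial for some $n$, and $G=G_n$ is nilpotent-by-Abelian and minimax. $\hfill\square$

\begin{qs}
Is there a finitely presented, boundedly generated, bi-orderable group that is not solvable?
\end{qs}

\end{document}
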